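\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\RR{\mathbb{R}}
\def\ve{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Fractional Burgers equation with singular\\ initial condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jakubowski and Serafin solved the equation $u_t=\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^{(\alpha-1)/\beta})$ on $\RR^d$, where $d\ge2$, $1<\alpha<2$ and $\beta>1$, for a class of large singular initial data. They also described the selfsimilar solution starting from $M|x|^{-\beta}$. We give a short, self-contained proof of both theorems. It rests on Gronwall's inequality for the scalar function $s\mapsto P_{t-s}u(s)(x)$, where $P_t$ is the stable semigroup. The proof also shows that, for every nonnegative initial condition in the class, the constructed solution is pointwise comparable with $P_tu_0$.
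\end{abstract}

\section{Introduction}
Fix $d\ge2$, $\alpha\in(1,2)$, $\beta>1$ and $b\in\RR^d$, and put $q=(\alpha-1)/\beta$. This note concerns the Cauchy problem
\begin{equation}\label{eq:problem}
\begin{cases}
u_t=\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q),&\qquad t>0,\ x\in\RR^d,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $\Delta^{\alpha/2}$ is the Fourier multiplier with symbol $-|\xi|^\alpha$. We choose coordinates in which $b=(|b|,0,\ldots,0)$ and write $\tilde x=(x_2,\ldots,x_d)$. The stable density in dimension $m$ is
\[
p^{(m)}(t,x)=(2\pi)^{-m}\int_{\RR^m}e^{ix\cdot\xi}e^{-t|\xi|^\alpha}\,d\xi,\qquad t>0,\ x\in\RR^m.
\]
We abbreviate $p=p^{(d)}$ and $P_tf=p(t,\cdot)*f$. Solutions of \eqref{eq:problem} are understood in the mild sense, that is, for $t>0$ and $x\in\RR^d$,
\begin{equation}\label{eq:duhamel}
u(t,x)=P_tu_0(x)+\int_0^t\int_{\RR^d}b\cdot\nabla p(t-s,x-z)\,u(s,z)|u(s,z)|^q\,dz\,ds.
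\end{equation}

The study of such equations goes back to Biler, Funaki and Woyczy\'nski \cite{BFW}. Biler, Karch and Woyczy\'nski treated data in $L^1\cap L^\infty$ in \cite{BKW2}, and constructed the source solution, for $\beta=d$ and $u_0=M\delta_0$, in \cite{BKW1}. Brandolese and Karch \cite{BK} bounded that solution by a multiple of $p$ when $M$ is small. Jakubowski and Serafin obtained two-sided bounds for every $M>0$ in \cite{JS1}. In \cite{JS2} they proved that $u$ is comparable with $P_tu_0$ for nonnegative $u_0\in L^1\cap L^\infty$ and $q\ge(\alpha-1)/d$. For recent work on non-integrable data in the local case $\alpha=2$, see \cite{ZPKC} (large selfsimilar solutions) and \cite{DIQ} (long time behaviour on the line).

In \cite{JS}, Jakubowski and Serafin considered functions $u_0\colon\RR^d\to\RR$ such that, for some $\mu\in(0,\infty)$,
\begin{equation}\label{ass:A}
\sup_{t>0,\,x\in\RR^d}t^{(\beta-1)/\alpha}\int_{\RR^d}|u_0(y)|\,p^{(d-1)}(t,\tilde x-\tilde y)\,dy\le\mu.\tag{\textbf{A}}
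\end{equation}
Our aim is to give a simple proof of their two main results. The first is the following theorem, to which we have added the last sentence.

\begin{theorem}\label{thm:existence}
If $u_0$ satisfies \eqref{ass:A}, then \eqref{eq:problem} has a solution $u$ such that, for $t>0$ and $x\in\RR^d$,
\begin{equation}\label{eq:existence}
|u(t,x)|\le Ct^{-1/\alpha}\int_{\RR^d}|u_0(y)|\,p^{(d-1)}(t,\tilde x-\tilde y)\,dy\le C\mu t^{-\beta/\alpha},
\end{equation}
where $C=C(d,\alpha,\beta,b,\mu)$. Moreover,
\begin{equation}\label{eq:twosided}
|u(t,x)|\le CP_t|u_0|(x),\qquad\text{and}\qquad u(t,x)\ge C^{-1}P_tu_0(x)\quad\text{if }u_0\ge0.
\end{equation}
\end{theorem}

The difficulty is that the problem is critical. The drift $b|u|^q$ has size $s^{1/\alpha-1}$ at time $s$, and $\int_0^t(t-s)^{-1/\alpha}s^{1/\alpha-1}ds$ does not depend on $t$. Thus iterating \eqref{eq:duhamel} with absolute values works only for small data, however short the time interval.

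We avoid the iteration by changing the unknown. For a bounded solution $u\ge0$, fix $(t,x)$ and let $\varphi(s)=P_{t-s}[u(s,\cdot)](x)$. Since $|\nabla p(t,x)|$ is at most a constant times $t^{-1/\alpha}p(t,x)$,
\begin{equation}\label{eq:idea}
|\varphi'(s)|\le c\,(t-s)^{-1/\alpha}\,\|u(s,\cdot)\|_\infty^q\,\varphi(s).
\end{equation}
The integral above now appears in an exponent, so it only has to be finite. Integrating \eqref{eq:idea} over a short interval ending at $t$, and using a conservation law, we bound $\|u(t,\cdot)\|_\infty$. Integrating it over $[0,t]$, we then compare $\varphi(t)=u(t,x)$ with $\varphi(0)=P_tu_0(x)$ from both sides.

The second result of \cite{JS} deals with a homogeneous initial condition.

\begin{theorem}\label{thm:sss}
Let $1<\beta<d$, $M>0$ and $u_0(x)=M|x|^{-\beta}$. There are a function $U$ and constants $C_1,C_2,C_3$ with the following properties, for all $x\in\RR^d$.
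\begin{enumerate}
\item The function $u(t,x)=t^{-\beta/\alpha}U(t^{-1/\alpha}x)$ solves \eqref{eq:problem}.
\item $C_1^{-1}(1+|x|)^{-\beta}\le U(x)\le C_1(1+|x|)^{-\beta}$.
\item We have
\begin{align}
|U(x)-P_1u_0(x)|&\le C_2(1+|x|)^{-\beta-(\alpha-1)},\label{eq:as1}\\
|U(x)-P_1u_0(x)-V(x)|&\le C_2(1+|x|)^{-\beta-2(\alpha-1)},\label{eq:as2}
\end{align}
where
\[
V(x)=\alpha\int_0^1\int_{\RR^d}r^{d-\beta}\,b\cdot\nabla p(1-r^\alpha,x-rz)\,[P_1u_0(z)]^{1+q}\,dz\,dr.
\]
\item $U\in C^1(\RR^d)$ and $|\nabla U(x)|\le C_3(1+|x|)^{-\beta}$.
\end{enumerate}
The constants depend only on $d,\alpha,\beta,M,b$ and can be computed explicitly.
\end{theorem}

\begin{rem}
In the arXiv version of \cite{JS} the factor ``$b\,\cdot$'' is missing from the integral $V$, which would then be a vector. We have corrected this misprint.
\end{rem}

Two ideas are taken from \cite[Section 3]{JS}: the conservation law obtained by integrating in $x_1$, and the use of a time interval whose length depends on the supremum being estimated. The perturbation series in Lemma~\ref{lem:short} follows Bogdan and Jakubowski \cite{BJ}. Differentiating $s\mapsto P_{t-s}u(s)$ is a classical device of semigroup theory, see e.g.\ \cite{BGL}. Our contribution is to base the whole argument on \eqref{eq:idea}. This removes the second iteration of the Duhamel formula and the double monotone limit used in \cite{JS}. It also removes the $L^\gamma$ bounds, the decay lemma and the absorption argument which lead there to the upper bound for $U$. We need no results from \cite{BKW2,BK,JS2}, on which \cite{JS} relies. The only estimates we quote are the standard bounds \eqref{eq:pest} for the stable density.

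Section 2 contains facts about the semigroup and about bounded solutions. Theorem~\ref{thm:existence} is proved in Section 3, and Theorem~\ref{thm:sss} in Section 4.

\section{Preliminaries}
\subsection{Notation}
All functions are Borel, $\|\cdot\|$ is the supremum norm, $w(t)$ stands for $w(t,\cdot)$, and $P_0$ is the identity. Unless stated otherwise, the constants implicit in $\lesssim$ and $\approx$ depend only on $d,\alpha,\beta,b,M$. We put $\theta=1-1/\alpha$, so that $q\beta/\alpha=\theta$. With $B(\cdot,\cdot)$ denoting the beta function,
\begin{equation}\label{eq:beta}
\int_0^t(t-r)^{-1/\alpha}r^{-\theta}\,dr=B(\theta,1-\theta)=:B_0,\qquad t>0.
\end{equation}
The nonlinearity $F(\xi)=\xi|\xi|^q$ satisfies
\begin{equation}\label{eq:F}
|F(\xi)-F(\eta)|\le(1+q)(|\xi|\vee|\eta|)^q\,|\xi-\eta|,\qquad\xi,\eta\in\RR.
\end{equation}

\subsection{The stable semigroup}
We have $p^{(m)}(t,x)=t^{-m/\alpha}p^{(m)}(1,t^{-1/\alpha}x)$. By \cite{BG} and \cite{BJ}, respectively,
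\begin{equation}\label{eq:pest}
p^{(m)}(t,x)\approx\frac{t}{(t^{1/\alpha}+|x|)^{m+\alpha}},\qquad
|\nabla p^{(m)}(t,x)|\lesssim t^{-1/\alpha}p^{(m)}(t,x),
\end{equation}
for $t>0$ and $x\in\RR^m$, with constants depending on $m$ and $\alpha$. Hence we may fix $c=c(d,\alpha,b)\ge1$ such that
\begin{equation}\label{eq:c}
(1+|b|)|\nabla p(t,x)|\le ct^{-1/\alpha}p(t,x),\qquad p(t,x)\le ct^{-1/\alpha}p^{(d-1)}(t,\tilde x).
\end{equation}
Define
\[
D_tf=(b\cdot\nabla p(t,\cdot))*f,\qquad Q_tf(x)=\int_{\RR^d}p^{(d-1)}(t,\tilde x-\tilde y)f(y)\,dy.
\]
Then \eqref{ass:A} reads $Q_t|u_0|\le\mu t^{(1-\beta)/\alpha}$, and \eqref{eq:c} gives
\begin{equation}\label{eq:DQ}
|D_tf|\le ct^{-1/\alpha}P_t|f|,\qquad P_t|f|\le ct^{-1/\alpha}Q_t|f|.
\end{equation}
Comparing Fourier transforms, we see that $\int_\RR p(t,x)\,dx_1=p^{(d-1)}(t,\tilde x)$. Also $\int_\RR\partial_{x_1}p(t,x)\,dx_1=0$. These two facts and the semigroup property yield
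\begin{equation}\label{eq:algebra}
P_tP_s=P_{t+s},\qquad P_tD_s=D_{t+s},\qquad Q_tP_s=Q_{t+s},\qquad Q_tD_s=0,
\end{equation}
whenever the integrals converge absolutely.

The next lemma is needed only in Section 4. The estimate \eqref{eq:power} is known, see \cite[Lemma 2.3]{BGJP}.

\begin{lemma}\label{lem:power}
Let $0<\gamma<m$ and $0\le\delta\le\alpha$. With constants depending on $m,\alpha,\gamma$,
\begin{align}
\int_{\RR^m}\frac{p^{(m)}(t,x-y)}{|y|^{\gamma}(1+|y|)^{\delta}}\,dy&\lesssim|x|^{-\gamma-\delta},&&0<t\le1,\ |x|\ge1,\label{eq:far}\\
\int_{\RR^m}\frac{p^{(m)}(t,x-y)}{|y|^{\gamma}}\,dy&\approx(t^{1/\alpha}+|x|)^{-\gamma},&&t>0,\ x\in\RR^m.\label{eq:power}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{eq:far}, the set $|y|>|x|/2$ contributes at most $(|x|/2)^{-\gamma-\delta}$. On its complement $p^{(m)}(t,x-y)\lesssim|x|^{-m-\alpha}$, so the complement contributes $\lesssim|x|^{-m-\alpha}|x|^{m-\gamma}\le|x|^{-\gamma-\delta}$.

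In \eqref{eq:power} we may take $t=1$, by scaling. The integral is at most $1+\|p^{(m)}(1,\cdot)\|\int_{|y|<1}|y|^{-\gamma}dy$. Together with \eqref{eq:far} for $\delta=0$, this gives the upper bound. For the lower bound, integrate over $|y-x|<1$.
\end{proof}

\subsection{Bounded solutions}\label{sec:bounded}
Let $f$ be bounded, and let $G(t,x,\xi)$ be $L$-Lipschitz in $\xi$, with $G(t,x,0)=0$. Consider the map
\[
w\longmapsto P_tf+\int_0^tD_{t-r}[G(r,\cdot,w(r))]\,dr
\]
on bounded functions on $[0,T]\times\RR^d$, with the norm $\sup e^{-\lambda t}|w(t,x)|$. By \eqref{eq:DQ}, its Lipschitz constant is at most $cL\Gamma(\theta)\lambda^{-\theta}$, so it is a contraction for large $\lambda$. It therefore has exactly one fixed point among the functions bounded on every strip $[0,T]\times\RR^d$, and this fixed point is the limit of the Picard iterates.

In particular, for bounded $a=a(t,x)$ and bounded $f$, the linear equation
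\begin{equation}\label{eq:L}
w(t)=P_tf+\int_0^tD_{t-r}[a(r)w(r)]\,dr\tag{\textbf{L}}
\end{equation}
has a unique solution in this class, and it depends linearly on $f$. Whenever we refer to \eqref{eq:L}, the functions $a$ and $f$ are bounded and $w$ is this solution. Applying $P_{t-s}$ to \eqref{eq:L} at time $s$, we get
\begin{equation}\label{eq:interp}
P_{t-s}w(s)=P_tf+\int_0^sD_{t-r}[a(r)w(r)]\,dr,\qquad0\le s\le t.
\end{equation}
Subtracting \eqref{eq:interp} from \eqref{eq:L} shows that the equation can be restarted at any time $s$: the function $w(s+\cdot)$ solves \eqref{eq:L} with coefficient $a(s+\cdot)$ and initial condition $w(s)$.

\begin{lemma}\label{lem:short}
Let $w$ solve \eqref{eq:L}, and let $\tau>0$ satisfy $c\|a\|B(\theta,\theta)\tau^\theta\le1/2$.
\begin{enumerate}
\item[(i)] Suppose that $|P_tf|\le t^{-\gamma}P_tg$ for $t>0$, where $g\ge0$ is bounded and $\gamma\in\{0,1/\alpha\}$. Then $|w(t)-P_tf|\le t^{-\gamma}P_tg$ for $0<t\le\tau$.
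\item[(ii)] If $f\ge0$, then $w(t)\ge0$ for all $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Picard iteration gives $w=\sum_{k\ge0}w_k$, where $w_0(t)=P_tf$ and $w_{k+1}(t)=\int_0^tD_{t-r}[a(r)w_k(r)]\,dr$. Since $1-\gamma\ge\theta$, we have $\int_0^t(t-r)^{-1/\alpha}r^{-\gamma}dr\le B(\theta,\theta)t^{\theta-\gamma}$. So \eqref{eq:DQ} and induction yield $|w_k(t)|\le2^{-k}t^{-\gamma}P_tg$ for $0<t\le\tau$. Summing over $k\ge1$ proves (i).

If $f\ge0$, then (i) with $\gamma=0$ and $g=f$ shows that $w\ge0$ up to time $\tau$. Restarting at $\tau,2\tau,\ldots$ proves (ii).
\end{proof}

A bounded solution $u$ of \eqref{eq:problem} solves \eqref{eq:L} with $a=|u|^q$. The difference of two bounded solutions $u$ and $v$ solves \eqref{eq:L} with
\begin{equation}\label{eq:quotient}
a=\frac{F(u)-F(v)}{u-v}\,\mathbf 1_{\{u\ne v\}},\qquad|a|\le(1+q)(|u|\vee|v|)^q.
\end{equation}
This gives a quick proof of the following standard fact (cf.\ \cite{BKW2,DGV}).

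\begin{lemma}\label{lem:bounded}
For bounded $u_0$, the problem \eqref{eq:problem} has a unique bounded solution.
\end{lemma}
\begin{proof}
Let $n=\|u_0\|$, and let $u$ be the fixed point above for $f=u_0$ and the Lipschitz function $G(\xi)=F((-n)\vee(\xi\wedge n))$. Since $D_t1=0$, the constants $\pm n$ solve the same equation with initial conditions $\pm n$. Thus $n-u$ and $u+n$ solve equations of the form \eqref{eq:L}, with difference quotients of $G$ as coefficients and with nonnegative initial conditions. By Lemma~\ref{lem:short}(ii), $|u|\le n$, and so $G(u)=F(u)$. Uniqueness follows from \eqref{eq:quotient} and uniqueness for \eqref{eq:L}.
\end{proof}

\section{General results}
\subsection{Gronwall's inequality and a conservation law}
The following estimates are the core of the proof. The constant $A$ need not be small, and the bounds do not involve $\|a\|$ or $\|f\|$.

\begin{prop}\label{prop:key}
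Let $w$ solve \eqref{eq:L}, let $t>0$, and suppose that $|a(r,x)|\le Ar^{-\theta}$ for $0<r\le t$ and $x\in\RR^d$. Then
\begin{equation}\label{eq:key1}
|w(t)|\le e^{cAB_0}P_t|f|,\qquad\text{and}\qquad w(t)\ge e^{-cAB_0}P_tf\quad\text{if }f\ge0.
\end{equation}
Furthermore, for $0<\ve\le1/2$,
\begin{equation}\label{eq:key2}
|w(t)|\le c\,(\ve t)^{-1/\alpha}\exp\big(cA(2\ve)^\theta/\theta\big)\,Q_t|f|.
\end{equation}
\end{prop}
\begin{proof}
Lemma~\ref{lem:short}(ii), applied to $|f|\pm f$, shows that $|w|$ is dominated by the solution of \eqref{eq:L} with the same $a$ and initial condition $|f|$. We may therefore assume that $f\ge0$, and then $w\ge0$.

Fix $x$ and put $\varphi(s)=P_{t-s}w(s)(x)$. By \eqref{eq:interp}, $\varphi$ is absolutely continuous on $[0,t]$. By \eqref{eq:DQ} and $w\ge0$, for almost every $r$,
\[
|\varphi'(r)|=\big|D_{t-r}[a(r)w(r)](x)\big|\le k(r)\varphi(r),\qquad k(r):=cA(t-r)^{-1/\alpha}r^{-\theta}.
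\]
Since $k$ is integrable and $\varphi(t)=w(t,x)$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
e^{-\int_s^tk}\,P_{t-s}w(s)\le w(t)\le e^{\int_s^tk}\,P_{t-s}w(s),\qquad0\le s\le t.
\end{equation}
For $s=0$ this is \eqref{eq:key1}, by \eqref{eq:beta}.

To prove \eqref{eq:key2} at a point $x$, we may assume that $Q_tf(x)<\infty$. Apply $Q_{t-s}$ to \eqref{eq:L} at time $s<t$. By \eqref{eq:algebra} the integral term vanishes, and we obtain the conservation law
\begin{equation}\label{eq:conservation}
Q_{t-s}w(s)(x)=Q_tf(x).
\end{equation}
Fubini's theorem applies here. Indeed, $w(r)\le e^{cAB_0}P_rf$ for $r\le t$ by \eqref{eq:key1}, so by \eqref{eq:c} the integral of the absolute value of the integrand is at most
\[
c\|a\|e^{cAB_0}\,Q_tf(x)\int_0^s(s-r)^{-1/\alpha}dr<\infty.
\]
Now take $s=(1-\ve)t$. By \eqref{eq:DQ} and \eqref{eq:conservation}, $P_{t-s}w(s)(x)\le c(\ve t)^{-1/\alpha}Q_tf(x)$. Since $s\ge t/2$, we have $\int_s^tk\le cA(2\ve)^\theta/\theta$. Thus \eqref{eq:gronwall} yields \eqref{eq:key2}.
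\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}
\begin{lemma}\label{lem:sup}
If $u_0$ is bounded and satisfies \eqref{ass:A}, then the bounded solution $u$ of \eqref{eq:problem} satisfies
\[
\|u(t)\|\le Kt^{-\beta/\alpha},\quad t>0,\qquad\text{where }K:=1\vee\big(2ce^{c/\theta}\mu\big)^{\beta/(\beta-1)}.
\]
\end{lemma}
\begin{proof}
Fix $T>0$ and let $\kappa=\sup_{0<t\le T}t^{\beta/\alpha}\|u(t)\|$, which is finite. We may assume that $\kappa>1$. The function $u$ solves \eqref{eq:L} with $a=|u|^q$, and $|u(r)|^q\le\kappa^qr^{-\theta}$ for $r\le T$. We use \eqref{eq:key2} with $A=\kappa^q$ and $\ve=\frac12\kappa^{-\alpha/\beta}$, so that $A(2\ve)^\theta=1$ and $\ve^{-1/\alpha}\le2\kappa^{1/\beta}$. By \eqref{ass:A}, we get $\kappa\le2ce^{c/\theta}\mu\,\kappa^{1/\beta}$. Since $\beta>1$, it follows that $\kappa\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
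For real $n\ge0$, let $u_0^n=u_0\mathbf 1_{\{|u_0|\le n\}}$, and let $u^n$ be the corresponding bounded solution. Each $u_0^n$ satisfies \eqref{ass:A}, so $\|u^n(t)\|\le Kt^{-\beta/\alpha}$. By \eqref{eq:quotient}, Proposition~\ref{prop:key} applies to $u^n-u^m$ with $A=(1+q)K^q$. Putting $C_0=e^{cAB_0}$, we obtain
\begin{equation}\label{eq:cauchy}
|u^n(t)-u^m(t)|\le C_0P_t|u_0^n-u_0^m|.
\end{equation}
Since $u^0=0$, the case $m=0$ of the same proposition gives $|u^n(t)|\le C_0P_t|u_0|$, and also $u^n(t)\ge C_0^{-1}P_tu_0^n$ if $u_0\ge0$.

By \eqref{eq:DQ} and \eqref{ass:A},
\begin{equation}\label{eq:finite}
P_t|u_0|\le ct^{-1/\alpha}Q_t|u_0|\le c\mu t^{-\beta/\alpha}.
\end{equation}
So the right-hand side of \eqref{eq:cauchy} tends to zero as $n,m\to\infty$, by dominated convergence, and $u=\lim_{n\to\infty}u^n$ exists at every point. The bounds for $u^n$ pass to the limit. Together with \eqref{eq:finite}, they give \eqref{eq:existence} and \eqref{eq:twosided} with $C=cC_0$.

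It remains to check the equation. Each $u^n$ satisfies
\begin{equation}\label{eq:restart}
u(t)=P_{t-s}u(s)+\int_s^tD_{t-r}F(u(r))\,dr,\qquad0\le s<t,
\end{equation}
with $u^n$ in place of $u$. Uniformly in $n$,
\[
\big|b\cdot\nabla p(t-r,x-z)\,F(u^n(r,z))\big|\le cC_0K^q(t-r)^{-1/\alpha}r^{-\theta}\,p(t-r,x-z)P_r|u_0|(z).
\]
The integral of the right-hand side over $(0,t)\times\RR^d$ equals $cC_0K^qB_0P_t|u_0|(x)$, which is finite. The term $P_{t-s}u^n(s)$ converges as well, because $|u^n(s)|\le C_0P_s|u_0|$. By dominated convergence, $u$ satisfies \eqref{eq:restart}, and the case $s=0$ is \eqref{eq:duhamel}.
\end{proof}

\section{The self-similar solution}
From now on $1<\beta<d$ and $u_0(x)=M|x|^{-\beta}$, with $u_0(0)=0$.

\subsection{Existence and selfsimilarity}\label{sec:ss}
Since $\beta>1$, the integral $\int_\RR|y|^{-\beta}dy_1$ is a finite multiple of $|\tilde y|^{1-\beta}$. Hence \eqref{eq:power}, with $m=d-1$ and $\gamma=\beta-1$, shows that $u_0$ satisfies \eqref{ass:A} with $\mu\lesssim1$. Let $u^n$ and $u$ be as in the proof of Theorem~\ref{thm:existence}, and put $U=u(1)$.

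Let $\lambda>0$. Because $q\beta=\alpha-1$, a change of variables in \eqref{eq:duhamel} shows that $\lambda^\beta u^n(\lambda^\alpha t,\lambda x)$ is a bounded solution with initial condition $\lambda^\beta u_0^n(\lambda x)=u_0^{\lambda^\beta n}(x)$. By Lemma~\ref{lem:bounded}, it equals $u^{\lambda^\beta n}(t,x)$. Letting $n\to\infty$ and taking $\lambda=t^{-1/\alpha}$, we obtain
\begin{equation}\label{eq:ss}
u(t,x)=t^{-\beta/\alpha}U(t^{-1/\alpha}x).
\end{equation}

\subsection{Pointwise estimates and asymptotics}
Put $v(t)=P_tu_0$. The two-sided bound is immediate from \eqref{eq:twosided} and \eqref{eq:power}:
\begin{equation}\label{eq:Uest}
u(t,x)\approx v(t,x)\approx(t^{1/\alpha}+|x|)^{-\beta}.
\end{equation}

\begin{prop}\label{prop:asymp}
The estimates \eqref{eq:as1} and \eqref{eq:as2} hold.
\end{prop}
\begin{proof}
Let $H_1=F(u)$, $H_2=F(u)-F(v)$ and $R_k=\int_0^1D_{1-s}H_k(s)\,ds$. Substituting $s=r^\alpha$ and $y=rz$, and using $v(r^\alpha,rz)=r^{-\beta}P_1u_0(z)$, we find that $\int_0^1D_{1-s}F(v(s))\,ds=V$. Thus $R_1=U-P_1u_0$ and $R_2=R_1-V$.

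Let $k\in\{1,2\}$ and $\delta=k(\alpha-1)$, so that $\delta\le\alpha$. It suffices to prove that
\begin{equation}\label{eq:H}
|H_k(s,y)|\lesssim s^{-\theta}(1+|y|)^{-\delta}v(s,y),\qquad0<s\le1.
\end{equation}
Indeed, \eqref{eq:H} and \eqref{eq:DQ} give
\[
|R_k(x)|\lesssim\int_0^1(1-s)^{-1/\alpha}s^{-\theta}\,P_{1-s}\big[(1+|\cdot|)^{-\delta}v(s)\big](x)\,ds.
\]
The last factor is at most $P_1u_0(x)\lesssim1$. For $|x|\ge1$ it is also $\lesssim|x|^{-\beta-\delta}$, by \eqref{eq:far} and $v(s,y)\lesssim|y|^{-\beta}$. Hence $|R_k(x)|\lesssim(1+|x|)^{-\beta-\delta}$ by \eqref{eq:beta}.

For $s\le1$ we have $s^{1/\alpha}+|y|\ge s^{1/\alpha}(1+|y|)$, so \eqref{eq:Uest} yields
\begin{equation}\label{eq:uq}
\big(u(s,y)\vee v(s,y)\big)^q\lesssim s^{-\theta}(1+|y|)^{-(\alpha-1)}.
\end{equation}
As $u\approx v$, this proves \eqref{eq:H} for $k=1$, and hence \eqref{eq:as1}. Next, by scaling, \eqref{eq:as1} and \eqref{eq:Uest}, for $s\le1$,
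\[
|u(s,y)-v(s,y)|=s^{-\beta/\alpha}|R_1(s^{-1/\alpha}y)|\lesssim(1+|y|)^{-(\alpha-1)}v(s,y).
\]
Combining this with \eqref{eq:F} and \eqref{eq:uq}, we get \eqref{eq:H} for $k=2$.
\end{proof}

\subsection{Gradient of $U$}
\begin{prop}\label{prop:grad}
The function $U$ is of class $C^1$, and $|\nabla U(x)|\lesssim(1+|x|)^{-\beta}$.
\end{prop}
\begin{proof}
Let $A=(1+q)2^\theta K^q$, and let $\tau$ be the largest number in $(0,1/2]$ with $cAB(\theta,\theta)\tau^\theta\le1/2$. Put $s=1-\tau$ and fix $h\in\RR^d$. Recall that $\|u(t)\|\le Kt^{-\beta/\alpha}$. By \eqref{eq:restart} and \eqref{eq:quotient}, the function
\[
w(t,x)=u(s+t,x+h)-u(s+t,x)
\]
solves \eqref{eq:L} with $\|a\|\le A$ and $f=w(0)$. By \eqref{eq:c},
\[
|P_tf(x)|\le|h|\int_0^1|\nabla P_tu(s)(x+\sigma h)|\,d\sigma\le t^{-1/\alpha}P_tg(x),
\]
where $g(x)=c|h|\int_0^1u(s,x+\sigma h)\,d\sigma$. Lemma~\ref{lem:short}(i) gives $|w(\tau)|\le2\tau^{-1/\alpha}P_\tau g$. Since $P_\tau u(s)\lesssim P_1u_0$ by \eqref{eq:Uest}, we conclude that
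\begin{equation}\label{eq:lip}
|U(x+h)-U(x)|\lesssim|h|\int_0^1(1+|x+\sigma h|)^{-\beta}\,d\sigma.
\end{equation}

In particular $U$ is Lipschitz. By \eqref{eq:ss}, $u(r)$ and $F(u(r))$ are then bounded and Lipschitz, uniformly in $r\in[1/2,1]$. So $D_{1-r}F(u(r))$ has the gradient $D_{1-r}[\nabla F(u(r))]$. This gradient is $\lesssim(1-r)^{-1/\alpha}$ in absolute value, and it is continuous, being the convolution of an integrable function with a bounded one. Likewise $P_{1/2}u(1/2)\in C^1$. Applying dominated convergence to \eqref{eq:restart} with $s=1/2$ and $t=1$, we see that $U\in C^1(\RR^d)$. The bound for $\nabla U$ follows from \eqref{eq:lip} as $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sss}]
Part 1 is \eqref{eq:ss}, and part 2 is \eqref{eq:Uest} for $t=1$. Parts 3 and 4 are Propositions~\ref{prop:asymp} and~\ref{prop:grad}. Every constant above is an explicit function of $d,\alpha,\beta,M,b$ and of the constants in \eqref{eq:pest} for $m=d-1$ and $m=d$.
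\end{proof}

\end{document}
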